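\documentclass{jps-cp}
\usepackage{txfonts}
\title{Lattice Cross Sections at Three Loops from Deep-Inelastic Structure Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{Hadron matrix elements of two spacelike-separated currents can be computed in lattice QCD and factorized into parton distribution functions (PDFs), but their matching to the PDFs has so far been carried out only to one loop. I express the matching coefficients of the unpolarized vector--axial and vector--vector correlators, to all orders in the running coupling, through those of deep-inelastic scattering. This gives the three-loop matching to the valence, singlet-quark and gluon distributions, with the target-mass dependence in closed form, and the four-loop matching for six non-singlet moments. It also corrects the normalization of the published one-loop vector--axial coefficient. Given the usual unsubtracted dispersion relation, I further show that the vector--axial correlator at any spacelike separation is an integral transform of the structure function $F_3$, with no power correction left over.}

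\kword{Hadron Structure, Lattice QCD, Factorization, Higher-Order Corrections}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Most of what we know about the quarks and gluons inside a hadron comes through QCD factorization~\cite{Collins}, which writes a measured cross section as a convolution of universal parton distribution functions (PDFs) with a short-distance coefficient. A PDF obtained in this way can be no more accurate than the coefficient used to extract it. For inclusive deep-inelastic scattering (DIS), the coefficient functions~\cite{VVM,MVV} and the splitting functions~\cite{Split} are known to three loops.

Lattice QCD (LQCD) offers a second source of information. Light-cone operators are out of its reach, but matrix elements at a spacelike separation are not, and these too can be factorized into PDFs~\cite{Ji,Rad,MaQiu}. The ``lattice cross sections'' (LCSs) of Ma and Qiu~\cite{MaQiu}, reviewed in Ref.~\cite{Qiu}, use two local currents and so avoid the power divergence of a Wilson line.

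Let $V^\mu=\overline\psi\lambda\gamma^\mu\psi$ and $A^\mu=\overline\psi\lambda\gamma^\mu\gamma_5\psi$ be normalized by their Ward identities. The flavor matrix $\lambda$ is Hermitian and traceless with $\lambda^2$ diagonal, for example a matrix that interchanges two flavors. I use Euclidean notation, in which a hadron of mass $M$ has $p^2=-M^2$, the distance between the currents is $r=|\xi|$, and the Ioffe time is $\omega=p\cdot\xi$. The connected, spin-averaged matrix elements are
\begin{align}
\tfrac12\langle p|{\rm T}\{V^\mu(\xi)A^\nu(0)+A^\mu(\xi)V^\nu(0)\}|p\rangle
&=\frac{\kappa}{r^4}\,\epsilon^{\mu\nu\alpha\beta}\xi_\alpha p_\beta\,T_{VA}(\omega,r)\,,\nonumber\\
\tfrac12\langle p|{\rm T}\{V^\mu(\xi)V^\nu(0)+V^\nu(\xi)V^\mu(0)\}|p\rangle
&=\frac{\kappa'}{r^4}\,t^{\mu\nu}(p,\xi)\,.
\label{eq:def}
\end{align}
The constants $\kappa$ and $\kappa'$ are chosen so that a free massless quark with $\lambda^2=1$ has $T_{VA}=\cos\omega$ and $t^{\mu\nu}=(\xi^\mu p^\nu+\xi^\nu p^\mu-\omega\delta^{\mu\nu})\sin\omega$. Up to normalization, $T_{VA}$ is the function $T_1$ of Ref.~\cite{Qiu}. Parity excludes any second tensor structure in that channel. From $t^{\mu\nu}$ I form the scalars $T_S=-\frac12\delta_{\mu\nu}t^{\mu\nu}$ and $T_R=\xi_\mu\xi_\nu t^{\mu\nu}/r^2$. For $X=VA,S,R$, the factorization can then be written as
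\begin{equation}
T_X(\omega,r)=\sum_i\int_0^1\! dx\, f_i(x,\mu^2)\int_0^1\! dy\,K^X_i(y,r^2\mu^2)\,\Phi_X(xy;\omega,Mr)
+{\cal O}(r^2\Lambda_{\rm QCD}^2)\,,
\label{eq:fac}
\end{equation}
with PDFs $f_i$, matching coefficients $K^X_i$ and kinematic functions $\Phi_X$.

References~\cite{Qiu,Sufian19} use $K^{VA}$ at the lowest order. Its one-loop term was calculated in Ref.~\cite{Sufian20}, and the recent non-singlet study of Ref.~\cite{Zhang} also works at one loop. For operators with a Wilson line, the unpolarized non-singlet matching has reached two~\cite{NNLO} and three loops~\cite{Cheng}, while the matching to the gluon distribution remains, to my knowledge, at one loop~\cite{Monahan}. The lattice Compton amplitude~\cite{Chambers} can use the DIS coefficients as they stand, but it involves an integral over all separations of the currents.

That the position-space and momentum-space Wilson coefficients are Fourier transforms of each other is as old as the light-cone expansion~\cite{CHM}. The work closest to mine is that of Braun and M\"uller~\cite{BM}, who used this fact to obtain the two-loop correlator for the pion distribution amplitude in a conformal scheme, and its normalization at three loops. The ratio of Gamma functions in Eq.~(\ref{eq:G}) below appears there for a fixed coupling and a single anomalous dimension. The analogous relations for the vector operators in conformal QCD were derived in Ref.~\cite{BMMS} for use in virtual Compton scattering. Here I carry this idea through for the LCSs in the $\overline{\rm MS}$ scheme, including the running coupling and quark--gluon mixing, and then extend it beyond perturbation theory. No new loop integral is needed.

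In Sec.~\ref{sec:local}, I derive the all-order matching for each local operator and evaluate the lowest moments through four loops. In Sec.~\ref{sec:nonlocal}, I sum over the operators to obtain Eq.~(\ref{eq:fac}) through three loops, and compare with earlier calculations. Section~\ref{sec:exact} contains the exact relation between $T_{VA}$ and $F_3$, and Sec.~\ref{sec:summary} gives the summary and outlook.

\section{Lattice cross sections in terms of local matrix elements}
\label{sec:local}

The matrix element of a twist-2 operator of spin $N$ is proportional to $f_N\,(p^{\mu_1}\cdots p^{\mu_N}-\text{traces})$, where $f_N=\int_0^1dx\,x^{N-1}f(x,\mu^2)$. Contracting the traceless tensor with $\xi$ gives the harmonic polynomial
\begin{equation}
Y_N(\xi)=\frac{\omega_+^{N+1}-\omega_-^{N+1}}{\omega_+-\omega_-}\,,\qquad
\omega_\pm=\tfrac12\Big(\omega\pm\sqrt{\omega^2+M^2r^2}\Big)\,,
\label{eq:Y}
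\end{equation}
which obeys $\partial^2Y_N=0$ and $\xi\cdot\partial\, Y_N=NY_N$. Covariance and dimensional analysis fix the twist-2 part of the operator product expansion (OPE) to be
\begin{align}
T_{VA}&=\sum_{N\,{\rm odd}}\frac{i^{N-1}}{N!}\,\frac{\partial Y_N}{\partial\omega}\,K^{VA}_Nf_N\,,
\label{eq:opeVA}\\
t^{\mu\nu}&=\sum_{N\,{\rm even}}\frac{i^{N-2}}{(N-1)!}
\bigg[-K^\perp_N\delta^{\mu\nu}+K^a_N\frac{\xi^\mu\xi^\nu}{r^2}
+K^b_N\frac{\xi^\mu\partial^\nu+\xi^\nu\partial^\mu}{N}
+K^c_N\frac{r^2\partial^\mu\partial^\nu}{N(N-1)}\bigg]Y_Nf_N\,.
\label{eq:opeVV}
\end{align}
I neglect quark masses in the coefficients. At each order in $a_s=\alpha_s/4\pi$, every $K_N$ is then a polynomial in $\ln r^2\mu^2$.

The Fourier transforms of the same two operator products define the DIS coefficient functions $C_3$, $C_2$ and $C_L$; see Eq.~(2) of Ref.~\cite{RV}. With $Q=|q|$, and up to $N$-independent constants, they are
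\begin{align}
\widetilde T^{\mu\nu}_{VA}&=\sum_{N\,{\rm odd}}\Big(\frac{2}{Q^2}\Big)^{N}\frac{C_{3,N}}{N}\,
\epsilon^{\mu\nu\alpha\beta}q_\alpha\partial_\beta Y_N(q)\,f_N\,,
\label{eq:momVA}\\
\widetilde T^{\mu\nu}_{VV}&=\sum_{N\,{\rm even}}\Big(\frac{2}{Q^2}\Big)^{N}
\bigg[C_{L,N}\Big(\delta^{\mu\nu}-\frac{q^\mu q^\nu}{Q^2}\Big)\nonumber\\
&\hspace{7em}-C_{2,N}\Big(\delta^{\mu\nu}-\frac{q^\mu\partial^\nu+q^\nu\partial^\mu}{N}
+\frac{Q^2\partial^\mu\partial^\nu}{N(N-1)}\Big)\bigg]Y_N(q)\,f_N\,.
\label{eq:momVV}
\end{align}

Since ${\rm tr}\,\lambda=0$, diagrams with a single current on a closed quark loop vanish, and the flavor structure is that of $\nu+\bar\nu$ charged-current DIS. With $\langle\lambda^2\rangle={\rm tr}\,\lambda^2/n_f$, the non-singlet PDF is $\sum_q(\lambda^2_{qq}-\langle\lambda^2\rangle)(q\mp\bar q)$, where the upper sign applies to $VA$. The remaining contribution is $\langle\lambda^2\rangle\sum_q(q-\bar q)$ for $VA$, and the column $\langle\lambda^2\rangle(\Sigma,g)$ of singlet-quark and gluon PDFs for $VV$. The formulas below hold in each sector, with $C$ and $K$ read as row vectors in the last one.

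For a homogeneous harmonic polynomial $H_n$ of degree $n$, and $0<{\rm Re}\,\alpha<n+2$,
\begin{equation}
\int\!\frac{d^4q}{(2\pi)^4}\,e^{iq\cdot\xi}\frac{H_n(q)}{(Q^2)^{\alpha}}
=\frac{(2i)^n\,\Gamma(n+2-\alpha)}{4^{\alpha}\pi^2\,\Gamma(\alpha)}\,\frac{H_n(\xi)}{(r^2)^{n+2-\alpha}}\,.
\label{eq:FT}
\end{equation}
This standard formula follows by writing $(Q^2)^{-\alpha}$ as an integral over $e^{-tQ^2}$ and using $H_n(-i\partial)e^{-r^2/4t}=(i/2t)^nH_n(\xi)e^{-r^2/4t}$. With the angular integration done first, both sides are tempered distributions analytic in $\alpha$ throughout the strip, because the degree-$n$ harmonic of a test function vanishes like the $n$th power of the radius. Setting $n=N$ and $\alpha=N-s$ gives
\begin{equation}
\int\!\frac{d^4q}{(2\pi)^4}\,e^{iq\cdot\xi}\Big(\frac{2}{Q^2}\Big)^{N}H_N(q)\Big(\frac{Q^2}{\mu^2}\Big)^{s}
=\frac{i^NH_N(\xi)}{\pi^2r^4(N-1)!}\,G_N(s)\Big(\frac{\mu_r^2}{\mu^2}\Big)^{s},
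\label{eq:FT2}
\end{equation}
where $\mu_r=2e^{-\gamma_E}/r$ and
\begin{equation}
G_N(s)=e^{2\gamma_Es}\,\frac{\Gamma(N)\,\Gamma(2+s)}{\Gamma(N-s)}\,.
\label{eq:G}
\end{equation}

The point $s=0$ lies inside the strip, so Eq.~(\ref{eq:FT2}) may be differentiated there any number of times. A polynomial $C$ in $\ln Q^2$ is therefore mapped to $G_N(D)\,C$, where from now on $C$ is evaluated at $Q=\mu_r$ and
\[
D=\frac{\partial}{\partial\ln\mu_r^2}=-\frac{\partial}{\partial\ln r^2}\,.
\]
Because $G_N(0)=1$, this map is invertible on polynomials.

No information is lost at $\xi=0$. The position-space coefficients behave as $r^{N-4}$ times logarithms and are integrable there, and a contact term would need an operator of dimension at most two. Nor is it necessary to keep $d=4-2\epsilon$. Apart from factors that tend smoothly to one, doing so replaces $\Gamma(2+s)$ by $\Gamma(2-\epsilon+s)$, which is regular at $\epsilon=s=0$ and acts on a renormalized, finite coefficient.

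Each component of $\epsilon^{\mu\nu\alpha\beta}q_\alpha\partial_\beta Y_N$ is harmonic of degree $N$. So is the trace of the bracket in Eq.~(\ref{eq:momVV}) acting on $Y_N$, which equals $(3C_L-2C_2)Y_N$. Equation~(\ref{eq:FT2}) applies to both, and the overall constants are fixed at tree level. Writing $K^S=2K^\perp-\frac12K^a-K^b$ for the coefficient of $T_S$, I obtain to all orders
\begin{equation}
K^{VA}_N=G_N(D)\,C_{3,N}\,,\qquad
K^S_N=G_N(D)\big(C_{2,N}-\tfrac32C_{L,N}\big)\,.
\label{eq:main}
\end{equation}

Three more conditions determine the rest of $t^{\mu\nu}$. A harmonic of degree $N+2$ occurs only in the $q^\mu q^\nu$ term of Eq.~(\ref{eq:momVV}) and in the $\xi^\mu\xi^\nu$ term of Eq.~(\ref{eq:opeVV}). Equation~(\ref{eq:FT}) with $n=N+2$ and $\alpha=N+1-s$ thus gives
\begin{equation}
K^a_N=(2+D)K^L_N\,,\qquad K^L_N\equiv\frac{G_N(D)}{N-D}\,C_{L,N}\,.
\label{eq:KL}
\end{equation}
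In the conservation law $\partial_\mu(t^{\mu\nu}/r^4)=0$, the coefficients of $\xi^\nu Y_N$ and $\partial^\nu Y_N$ vanish separately:
\begin{equation}
(N-1-2D)K^a_N=2(2+D)(K^b_N-K^\perp_N)\,,\qquad
2(1+D)K^c_N=(N-2D)K^b_N-NK^\perp_N\,.
\label{eq:cons}
\end{equation}
The first equation gives $K^b_N=K^\perp_N+\frac12(N-1-2D)K^L_N$, and the second gives $K^c_N$. Substituting these into $K^S$ and into $K^R=-K^\perp+K^a+2K^b+K^c$ yields
\begin{equation}
K^\perp_N=K^S_N+\tfrac12(N+1-D)K^L_N\,,\qquad
(1+D)K^R_N=K^S_N+\tfrac14(N+2)(N+3)K^L_N\,.
\label{eq:perpR}
\end{equation}
All functions of $D$ stand for their Taylor series, which terminate at each order in $a_s$.

The derivatives follow from the renormalization group. Let $c(a_s)=\sum_na_s^nc^{(n)}$ be any of the DIS coefficients at $Q=\mu$, and let
\[
\frac{df_N}{d\ln\mu^2}=Pf_N\,,\quad P=\sum_na_s^{n+1}P^{(n)}\,,\qquad
\frac{da_s}{d\ln\mu^2}=\beta=-\sum_n\beta_na_s^{n+2}\,.
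\]
Differentiating the identity $C(Q^2/\mu^2)f_N(\mu^2)=c(a_s(Q^2))f_N(Q^2)$ repeatedly in $\ln Q^2$ at $Q=\mu$ shows that
\begin{equation}
G_N(D)\,C=G_N(\nabla)\,\exp\!\Big(\nabla\ln\frac{\mu_r^2}{\mu^2}\Big)\,c\,,\qquad
\nabla Z\equiv\beta\,\frac{\partial Z}{\partial a_s}+ZP\,.
\label{eq:RG}
\end{equation}
Each $\nabla$ raises the order in $a_s$. The $n$-loop matching of an LCS thus needs only the $n$-loop DIS coefficients and splitting functions.

In terms of $S_k=\sum_{j=1}^{N-1}j^{-k}$, the logarithm of Eq.~(\ref{eq:G}) is $\sum_k\sigma_ks^k/k$, with
\begin{equation}
\sigma_1=S_1+1\,,\quad\sigma_2=S_2-1\,,\quad\sigma_3=S_3+1-2\zeta_3\,,\quad\sigma_4=S_4-1\,.
\end{equation}
Only $\sigma_1$ is unbounded in $N$, and it is removed by choosing $\mu=\mu_N\equiv\mu_re^{\sigma_1/2}$. At this scale Eq.~(\ref{eq:main}) becomes
\begin{equation}
K_N=c+\frac{\sigma_2}{2}\nabla^2c+\frac{\sigma_3}{3}\nabla^3c
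+\Big(\frac{\sigma_4}{4}+\frac{\sigma_2^2}{8}\Big)\nabla^4c+{\cal O}(a_s^5)\,.
\label{eq:natural}
\end{equation}
The scale $\mu_N$ is well above $1/r$. For example, $\mu_3=3.9$~GeV at $r=0.2$~fm.

\begin{table}[tbh]
\centering
\caption{Coefficients of $\alpha_s^n(\mu_N)$ in the $\overline{\rm MS}$ matching coefficient $K_N$, for $\mu=\mu_N$ and $n_f=4$.}
\label{tab}
\begin{tabular}{lcccrrrr}
\hline
Channel & $N$ & $r\mu_N$ & $\alpha_s^0$ & $\alpha_s$ & $\alpha_s^2$ & $\alpha_s^3$ & $\alpha_s^4$\\
\hline
$VA$, non-singlet & 1 & 1.85 & 1 & $-0.318$ & $-0.329$ & $-0.307$ & $-0.71$\\
 & 3 & 3.92 & 1 & $0.133$ & $-0.019$ & $-0.301$ & $-1.78$\\
 & 5 & 5.25 & 1 & $0.617$ & $0.782$ & $1.163$ & $0.94$\\
$S$, non-singlet & 2 & 3.05 & 1 & $-0.177$ & $-0.390$ & $-0.796$ & $-2.40$\\
 & 4 & 4.63 & 1 & $0.355$ & $0.267$ & $0.041$ & $-1.71$\\
 & 6 & 5.80 & 1 & $0.798$ & $1.148$ & $1.901$ & $2.33$\\
$S$, singlet quark & 2 & 3.05 & 1 & $-0.177$ & $-0.295$ & $-0.476$ & \\
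$S$, gluon & 2 & 3.05 & 0 & $-0.477$ & $-0.718$ & $-1.074$ & \\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} results from inserting the three-loop moments of Ref.~\cite{RV} and the four-loop moments of Refs.~\cite{BCK,Forcer} into Eq.~(\ref{eq:natural}). As an example, the inputs for $VA$ at $N=3$ are
\begin{align*}
c&=1+0.1326\,\alpha_s-0.0805\,\alpha_s^2-0.5202\,\alpha_s^3-2.2510\,\alpha_s^4\,,\\
P&=-0.4421\,\alpha_s-0.3191\,\alpha_s^2-0.2107\,\alpha_s^3\,,\\
4\pi\beta&=-0.6631\,\alpha_s^2-0.3251\,\alpha_s^3-0.2048\,\alpha_s^4\,.
\end{align*}
(The value $-0.0805$ follows from Ref.~\cite{RV}; Ref.~\cite{Forcer} prints $-0.0852$.) They give $\nabla^2c=0.489\alpha_s^2+1.108\alpha_s^3+1.009\alpha_s^4$, $\nabla^3c=-0.864\alpha_s^3-3.168\alpha_s^4$ and $\nabla^4c=2.101\alpha_s^4$, which enter with the weights $1/8$, $-0.0930$ and $3/128$.

At $\alpha_s=0.25$, the terms beyond one loop add up to as much as $0.11$ in the non-singlet rows, while every four-loop term is below $0.01$ in magnitude. The two- and three-loop terms of the gluon coefficient are $38\%$ and $14\%$ of its one-loop value.

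\section{Lattice cross sections in terms of parton distributions}
\label{sec:nonlocal}

To recover the $x$-dependence, write $K_N=\int_0^1dy\,y^{N-1}K(y)$. At fixed order $K_Nf_N$ grows at most like a power of $N$, so the sums in Eqs.~(\ref{eq:opeVA}) and (\ref{eq:opeVV}) converge for all $\omega$. With Eq.~(\ref{eq:Y}) they reduce to the Taylor series of the sine, and give Eq.~(\ref{eq:fac}) with
\begin{equation}
\Phi_{VA}(x)=\frac{\partial}{\partial\omega}\,\frac{\omega_+\sin x\omega_+-\omega_-\sin x\omega_-}{x\,(\omega_+-\omega_-)}\,,\qquad
\Phi_{S,R}(x)=\frac{\omega_+^2\sin x\omega_+-\omega_-^2\sin x\omega_-}{\omega_+-\omega_-}\,.
\label{eq:Phi}
\end{equation}
For $M=0$ these are $\cos x\omega$ and $\omega\sin x\omega$. As in DIS~\cite{Nachtmann} and for quasi-PDFs~\cite{RadTMC}, keeping the traces accounts for all target-mass corrections of the twist-2 operators.

By Euler's beta integral, $G_N(s)$ is the $N$th moment of
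\begin{equation}
e^{2\gamma_Es}\frac{\Gamma(2+s)}{\Gamma(-s)}(1-y)^{-1-s}
=e^{2\gamma_Es}\frac{\Gamma(2+s)}{\Gamma(1-s)}\bigg[\delta+\sum_{k\ge0}\frac{(-s)^{k+1}}{k!}{\cal D}_k\bigg]
\equiv\sum_{k\ge0}g_k(y)\,s^k\,,
\end{equation}
where $\delta=\delta(1-y)$ and ${\cal D}_k=[\ln^k(1-y)/(1-y)]_+$. The factor in front of the bracket is $1+s-\frac23\zeta_3s^3+{\cal O}(s^4)$. Hence $g_0=\delta$ and
\begin{equation}
g_1=\delta-{\cal D}_0\,,\qquad g_2={\cal D}_1-{\cal D}_0\,,\qquad
g_3=-\tfrac12{\cal D}_2+{\cal D}_1-\tfrac23\zeta_3\,\delta\,.
\label{eq:g}
\end{equation}
Expanding Eq.~(\ref{eq:RG}) at $\mu=\mu_r$, with all products read as Mellin convolutions, I find $K^{(0)}=c^{(0)}$ and
\begin{align}
K^{(1)}&=c^{(1)}+g_1u_1\,,\nonumber\\
K^{(2)}&=c^{(2)}+g_1u_2+g_2\,u_1(P^{(0)}-\beta_0)\,,\nonumber\\
K^{(3)}&=c^{(3)}+g_1u_3+g_2\big[u_1(P^{(1)}-\beta_1)+u_2(P^{(0)}-2\beta_0)\big]\nonumber\\
&\quad+g_3\,u_1(P^{(0)}-\beta_0)(P^{(0)}-2\beta_0)\,.
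\label{eq:N3LO}
\end{align}
The $u_n$ are the coefficients of $a_s^n$ in $\nabla c$:
\begin{align}
u_1&=c^{(0)}P^{(0)}\,,\qquad u_2=c^{(0)}P^{(1)}+c^{(1)}(P^{(0)}-\beta_0)\,,\nonumber\\
u_3&=c^{(0)}P^{(2)}+c^{(1)}(P^{(1)}-\beta_1)+c^{(2)}(P^{(0)}-2\beta_0)\,.
\label{eq:u}
\end{align}

For $K^{VA}$, $c$ is the function $C_3^-$ of Ref.~\cite{MVV}, whose $d^{abc}d_{abc}$ terms are kept only for the total valence distribution. For $K^S$, it is $C_2-\frac32C_L$ of Ref.~\cite{VVM} without the $fl_{11}$ flavor classes. In the singlet sector $c^{(0)}=(\delta,0)$, and the matrices $P^{(n)}$ of Ref.~\cite{Split} multiply in the order shown. The coefficients $K^\perp$ and $K^R$ follow from Eqs.~(\ref{eq:KL}) and (\ref{eq:perpR}), where $N^{-k-1}$ is the moment of $(-\ln y)^k/k!$ and a factor $N$ acts as $-y\,d/dy$ on distributions.

All these inputs are published for every $y$, so Eqs.~(\ref{eq:Phi})--(\ref{eq:u}) complete Eq.~(\ref{eq:fac}) at three loops for the valence, singlet-quark and gluon PDFs. The four-loop evolution that accompanies this order is now known exactly in the non-singlet sector~\cite{Gehrmann}.

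The one-loop terms allow a comparison with diagrammatic calculations. With $\ell=\ln[(1-y)/y]$, the inputs are~\cite{VVM,MVV,Split}
\begin{gather*}
P^{(0)}_{qq}=C_F[4{\cal D}_0-2(1+y)+3\delta]\,,\qquad P^{(0)}_{qg}=2n_f(1-2y+2y^2)\,,\\
c^{(1)}_3=C_F\Big[4{\cal D}_1-3{\cal D}_0-(9+4\zeta_2)\delta-2(1+y)\ell-\frac{4\ln y}{1-y}+4+2y\Big]\,,\\
c^{(1)}_{2,q}=c^{(1)}_3+2C_F(1+y)\,,\qquad c^{(1)}_{L,q}=4C_Fy\,,\\
c^{(1)}_{2,g}=n_f[2(1-2y+2y^2)\ell+16y(1-y)-2]\,,\qquad c^{(1)}_{L,g}=8n_fy(1-y)\,.
\end{gather*}
The convolutions needed are
\[
{\cal D}_0\otimes{\cal D}_0=2{\cal D}_1-\frac{\ln y}{1-y}-\zeta_2\delta\,,\qquad
{\cal D}_0\otimes y^m=y^m\ell+\sum_{j=0}^{m-1}\frac{y^j-y^m}{m-j}\,.
\]
All terms with $\ell$, $\ln y$ and $\zeta_2$ cancel. With $\Delta=-4{\cal D}_1-2{\cal D}_0-6\delta$, the results are
\begin{align}
K^{VA(1)}&=C_F(\Delta+4-2y)\,, & &\nonumber\\
K^{S(1)}_q&=C_F(\Delta+6-6y)\,, & K^{S(1)}_g&=2n_f(1-y)(1-3y)\,,\nonumber\\
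K^{\perp(1)}_q&=C_F(\Delta+8-6y)\,, & K^{\perp(1)}_g&=4n_f(1-y)^2\,,\nonumber\\
K^{R(1)}_q&=C_F(\Delta-4{\cal D}_0-2\delta+14-6y)\,, & K^{R(1)}_g&=2n_f(1-y)(3-y)\,.
\label{eq:NLO}
\end{align}

In my notation, the one-loop coefficient in Eqs.~(8)--(10) of Ref.~\cite{Sufian20} is
\begin{equation}
2C_F\bigg[\frac12\delta-\Big(\frac{2\ln(1-y)}{1-y}-\frac{y^2-3y+1}{1-y}\Big)_+\bigg]=K^{VA(1)}+4C_F\,\delta\,.
\label{eq:compare}
\end{equation}
The two results have the same $y$-dependence and differ in normalization. The Gross--Llewellyn Smith sum rule decides between them. It requires the first moment to be $1-3C_Fa_s$, as in Eq.~(\ref{eq:NLO}), whereas Eq.~(\ref{eq:compare}) gives $1+C_Fa_s$. The ratio is exactly the finite factor $Z_5=1-4C_Fa_s$ that restores the axial Ward identity when $\gamma_5$ does not anticommute~\cite{Larin}. For currents normalized by their Ward identities, the term $\frac12\delta$ in Eq.~(\ref{eq:compare}) should therefore read $-\frac32\delta$. This is a change of about $13\%$ at $\alpha_s=0.3$.

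The first moment of $K_q^{\perp(1)}$ is $-C_F$, which reproduces the normalization $1-\alpha_sC_F/4\pi$ of the transverse correlator in Ref.~\cite{Zhang}. The difference $K^{VA(1)}-K_q^{\perp(1)}=-4C_F(1-y)$ also agrees with that work for $y<1$, allowing for the opposite direction of its matching. There this difference carries a plus prescription, which I do not find.

At two loops, Eq.~(\ref{eq:RG}) with the sum-rule coefficient of Ref.~\cite{RV} gives
\begin{equation}
K^{VA}_{N=1}=1-\frac{\alpha_s}{\pi}-\frac{\alpha_s^2}{\pi^2}
\bigg[\frac{55-4n_f}{12}+\frac{\beta_0}{4}\Big(\ln\frac{\mu^2}{\mu_r^2}-1\Big)\bigg]\,.
\end{equation}
This coincides with Eq.~(4.29) of Ref.~\cite{BM}, where the currents are separated by $2x$. It should, because the Bjorken and non-singlet Gross--Llewellyn Smith coefficients are equal.

\section{Lattice cross sections from measured structure functions}
\label{sec:exact}

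Equation~(\ref{eq:main}) relates the twist-2 parts of two physical quantities. In the $VA$ channel the relation extends to the quantities themselves. I make three assumptions.
\begin{enumerate}
\item No intermediate state is lighter than the target. The Fourier transform of the Euclidean correlator in the rest frame is then the Compton amplitude at imaginary energy~\cite{Cottingham}.
\item This amplitude obeys an unsubtracted dispersion relation at fixed $Q^2$, as is assumed for the Gross--Llewellyn Smith sum rule.
\item The integral $\int_0^1dx\,|F_3(x,Q^2)|$, including any elastic term, is bounded by a constant $B$ for all $Q^2$.
\end{enumerate}
Here $F_3$ is the structure function of the currents in Eq.~(\ref{eq:def}), normalized to $\sum_q\lambda^2_{qq}(q-\bar q)$ in the parton model. With $\nu=p\cdot q$ and the normalization of Eq.~(\ref{eq:momVA}), the dispersion relation reads
\begin{equation}
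\widetilde T^{\mu\nu}_{VA}=\epsilon^{\mu\nu\alpha\beta}q_\alpha p_\beta\,\widetilde T\,,\qquad
\widetilde T=\int_0^1dx\,\frac{2Q^2F_3(x,Q^2)}{Q^4-4x^2\nu^2}\,.
\label{eq:disp}
\end{equation}
In the rest frame $\nu$ is imaginary for Euclidean $q$, so the denominator does not vanish for $Q>0$.

The first step is to expand Eq.~(\ref{eq:disp}) in harmonics. Equation~(\ref{eq:Y}) gives the generating function $\sum_nz^nY_n(q)=(1-z\nu-z^2M^2Q^2/4)^{-1}$. Comparing its derivatives in $z$ and $\nu$ yields
\[
(n+1)Y_n=\partial_\nu Y_{n+1}+\tfrac14M^2Q^2\,\partial_\nu Y_{n-1}\,,
\]
where $\partial_\nu$ now means $\partial/\partial\nu$ and $Y_{-1}=0$. The Nachtmann variable $\eta=2x/(1+\sqrt{1+4x^2M^2/Q^2})$ satisfies $1-\eta^2M^2/Q^2=\eta/x$. At $z=2\eta/Q^2$ the generating function therefore equals $(x/\eta)(1-2x\nu/Q^2)^{-1}$. Taking the part even in $\nu$ and collecting the coefficient of $\partial_\nu Y_N$, I find
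\begin{equation}
\widetilde T=\sum_{N\,{\rm odd}}\Big(\frac{2}{Q^2}\Big)^{N}\frac{\partial_\nu Y_N(q)}{N}\,{\cal M}_N(Q^2)\,,\qquad
{\cal M}_N=\int_0^1\!dx\,\frac{\eta^N}{x}\Big[1+\frac{N}{N+2}\frac{\eta^2M^2}{Q^2}\Big]F_3\,.
\label{eq:nacht}
\end{equation}
The ${\cal M}_N$ are the usual Nachtmann moments of $F_3$~\cite{Nachtmann}. Since $\eta\le x\le1$ and $\eta M<Q$, they obey $|{\cal M}_N|\le2B$.

The Fourier transform commutes with the projection on each harmonic degree, and on degree $N$ it is given by Bochner's formula~\cite{SW},
\begin{equation}
\int\!\frac{d^4q}{(2\pi)^4}\,e^{iq\cdot\xi}H_N(q)\,\phi(Q)
=\frac{i^NH_N(\xi)}{4\pi^2r^{N+1}}\int_0^\infty\!dQ\,Q^{N+2}J_{N+1}(Qr)\,\phi(Q)\,.
\end{equation}
Applying it with $\phi=(2/Q^2)^N{\cal M}_N$, and normalizing as in Eqs.~(\ref{eq:opeVA}) and (\ref{eq:FT2}), gives
\begin{align}
T_{VA}(\omega,r)&=\sum_{N\,{\rm odd}}\frac{i^{N-1}}{N!}\,\frac{\partial Y_N}{\partial\omega}\,\tau_N(r)\,,\nonumber\\
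\tau_N(r)&=2^{N-2}(N-1)!\int_0^\infty\!du\,u^{2-N}J_{N+1}(u)\,{\cal M}_N(u^2/r^2)\,.
\label{eq:exact}
\end{align}
The integral converges absolutely for $N\ge3$. For $N=1$ it is defined with a Gaussian damping factor that is removed at the end, which is legitimate because the correlator is smooth at $\xi\neq0$. The $N=1$ relation, read in the opposite direction, underlies the lattice calculation of the $\gamma W$ box~\cite{Feng}.

So far Eq.~(\ref{eq:exact}) holds for Euclidean $\xi$ in the rest frame, where $\omega$ is imaginary and $|\omega|\le Mr$. A moving hadron at equal times has real $\omega$, so both sides must be continued.

On the right-hand side, split the integral at $u=N$. Using $|J_{N+1}(u)|\le(u/2)^{N+1}/(N+1)!$ below this point and $|J_{N+1}|\le1$ above it gives, for $N\ge5$,
\begin{equation}
|\tau_N|\le2B\bigg[\frac{N^3}{32(N+1)}+\frac{2^{N-2}(N-1)!}{(N-3)N^{N-3}}\bigg]={\cal O}(N^2)\,.
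\end{equation}
Since $|Y_N|\le(N+1)\max|\omega_\pm|^N$, the series defines an entire function of $\omega$.

On the left-hand side, the spectral condition makes the two orderings of the currents analytic in opposite tubes, and locality makes them equal at spacelike separation. By the edge-of-the-wedge theorem~\cite{PCT}, the matrix element is analytic near every real spacelike point. At fixed $r$ it is thus analytic in a neighborhood of the real $\omega$ axis, and this neighborhood contains part of the imaginary segment. The identity theorem now gives Eq.~(\ref{eq:exact}) for all real $\omega$ and all $r>0$.

Equation~(\ref{eq:exact}) identifies the remainder in Eq.~(\ref{eq:fac}). Its integral maps $(Q^2)^s$ to $G_N(s)(\mu_r^2)^s$. Near $s=0$ this reproduces Eq.~(\ref{eq:main}). At $s=-1$ it shows that a twist-4 term $h_N/Q^2$ in ${\cal M}_N$ contributes $r^2h_N/4N$ to $\tau_N$, and accompanying logarithms follow by differentiating in $s$. If $h(x)$ is the function with moments $h_N$, the leading power correction is
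\begin{equation}
\delta T_{VA}=\frac{r^2}{4}\int_0^1dx\,\Phi_{VA}(x;\omega,Mr)\int_x^1\frac{dy}{y}\,h(y)\,.
\label{eq:twist4}
\end{equation}
The integral over $y$ supplies one power of $1-x$. For a PDF that vanishes like a positive power of $1-x$, a relative correction $\Lambda_{\rm QCD}^2/[Q^2(1-x)]$ in DIS therefore becomes one of order $r^2\Lambda_{\rm QCD}^2$, with no enhancement at large $x$.

Any part of ${\cal M}_N$ bounded by a multiple of $Q^{-4+\varepsilon}$, with $0<\varepsilon<2$, contributes only ${\cal O}(r^{4-\varepsilon})$ to $\tau_N$, because $\int_0^\infty du\,u^{\varepsilon-2-N}|J_{N+1}(u)|$ is finite. This covers every bounded contribution from a finite range of $Q$. At order $r^2$, the LCS thus contains no nonperturbative function beyond those in the large-$Q^2$ expansion of $F_3$.

\section{Summary and outlook}
\label{sec:summary}

I have expressed the matching of the unpolarized two-current LCSs through the DIS coefficient functions to all orders, in Eqs.~(\ref{eq:main})--(\ref{eq:RG}). This raises their accuracy from one loop to three loops in the valence, singlet-quark and gluon channels, and to four loops for the six non-singlet moments of Table~\ref{tab}. To my knowledge, neither three-loop matching to the gluon PDF nor four-loop matching of these moments was available for any lattice correlator at fixed separation. Under the assumptions of Sec.~\ref{sec:exact}, the vector--axial LCS is determined at every distance by $F_3$, so lattice and neutrino data can be analyzed with the same PDFs and the same twist-4 function.

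The twist-4 function itself is not calculated here, and I have not refitted any lattice data. Analyses based on Eq.~(\ref{eq:compare}) should be repeated with the corrected normalization. Using the gluon coefficients will require the disconnected contractions of the lattice four-point function. The same Fourier map should also apply to polarized targets, once the twist-3 operators that enter at the same power of $r$ are separated.

\end{document}
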